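\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\del}{\operatorname{del}}

\title{Colourings without rainbow disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the largest number of colours in an edge-colouring of $K_n$ with no rainbow union of $s$ vertex-disjoint copies of $K_r$, for every $r\ge3$, all $n\ge n_0(r)$ and all $2\le s\le n/r$. This is an anti-Ramsey counterpart of the Hajnal--Szemer\'edi theorem.
\end{abstract}

\section{Introduction}

For a graph $H$, we write $e(H)$ for its number of edges, and $d(v)$, $N[v]$ for the degree and the closed neighbourhood of a vertex. The union of $s$ vertex-disjoint copies of $K_r$ is denoted by $sK_r$. A subgraph of an edge-coloured graph is {\it rainbow} if its edges have distinct colours. We study the {\it anti-Ramsey number}
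\[
\ar(n,sK_r):=\max\bigl\{|\chi(E(K_n))| : \chi\text{ is a colouring with no rainbow }sK_r\bigr\}.
\]

Anti-Ramsey numbers go back to Erd\H os, Simonovits and S\'os \cite{ESS}. The answer is known for $s=1$ \cite{ESS,MN,Sc}, for $r=2$ \cite{Sc,CLT,HY}, and for fixed $s$ and large $n$ \cite{YZ}. For $s$ growing with $n$, the work has centred on triangles \cite{WZLX,LLM}. The closest result is that of Deng, Hou, Hu and Liu \cite{DHHL}. They conjectured that for $r=3$ and large $n$ there are five extremal constructions, corresponding to five ranges of $s$, and proved this in the first four ranges.

The answer depends on how many vertices a copy of $sK_r$ leaves uncovered. We assume $r\ge3$ and $2\le s\le n/r$, and put
\[
t:=n-rs+1,\qquad R:=r-1.
\]

A graph $H$ on $n$ vertices {\it defines} a colouring of $K_n$: the edges of $H$ share one colour, and every other pair has a colour of its own. We use two kinds of graphs. The {\it model} of a partition $V_1\cup\dots\cup V_i\cup X\cup Y$ consists of the pairs inside each $V_l$, the pairs inside $Y$, and the pairs between $X$ and $Y$. If $(p+1)y\le n$, take disjoint $y$-element sets $Y,U_1,\dots,U_p$, and let $F(p,y)$ consist of the pairs inside each $U_l$ and the pairs that meet $Y$ and avoid $U_1\cup\dots\cup U_p$. The candidate colourings are the following.
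\begin{itemize}
\item $\mathcal A_i$, $1\le i\le R$, is defined by a model with fewest edges among those with $i$ parts $V_l$, $|X|=(r-i)s-2$ and $Y=\emptyset$.
\item $\mathcal B$ is defined by a model with fewest edges among those with $i=r-2$ and $|X|=2s-3$.
\item $\mathcal C$ is defined by $F(r-2,t+2)$, if this graph exists.
\item For $r\ge4$, $\mathcal D$ is defined by $F(r-3,t)$, if this graph exists. For $r=3$, we fix vertices $y_1,\dots,y_t$, give colour $l$ to the edges that contain $y_l$ but no earlier $y_{l'}$, and give each other edge a colour of its own.
\end{itemize}
We write $|\chi|$ for the number of colours used by $\chi$.

\begin{theorem}\label{t.main}
For every $r\ge3$ there is $n_0$ such that, for all $n\ge n_0$ and $2\le s\le n/r$,
\[
\ar(n,sK_r)=\max\bigl\{|\mathcal A_1|,\dots,|\mathcal A_{r-1}|,\ |\mathcal B|,\ |\mathcal C|,\ |\mathcal D|\bigr\},
\]
where the maximum is over those colourings that exist.
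\end{theorem}

For $r=3$ this includes the range left open in \cite{DHHL}. As $s$ grows, the best colouring is successively $\mathcal A_{r-1},\mathcal B,\mathcal A_{r-2},\dots,\mathcal A_1,\mathcal C,\mathcal D$, and the last change happens at $t\approx2\sqrt n$. The graphs behind these colourings are, up to shifts of the parameters, the complements of those used for the Tur\'an number of $sK_r$ by Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} and by Hou, Hu, Liu and Zhang \cite{HHLZ}.

Asymptotic notation refers to sequences with $r$ fixed and $n\to\infty$. We pass to subsequences freely, so that bounded ratios converge.

\section{Extremal colourings}

Let $a_i(n,s)$ be the number of edges in $i$ disjoint cliques of almost equal sizes with $n-(r-i)s+2$ vertices in total. Let $b(n,s)$ be the number of edges in the model that defines $\mathcal B$. Put
\[
\varphi(y):=yn-R\binom{y+1}2,\qquad
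\Gamma(t):=\begin{cases}t,& r=3,\\ (r-3)\binom{t+1}2+1,& r\ge4.\end{cases}
\]
Since $F(p,y)$ has $yn-(p+1)\binom{y+1}2$ edges, we have
\begin{align*}
|\mathcal A_i|&=\tbinom n2+1-a_i(n,s),& |\mathcal B|&=\tbinom n2+1-b(n,s),\\
|\mathcal C|&=\tbinom n2+1-\varphi(t+2),& |\mathcal D|&=\tbinom{n-t}2+\Gamma(t).
\end{align*}

\begin{lemma}\label{l.constr}
None of these colourings contains a rainbow $sK_r$.
\end{lemma}
\begin{proof}
A rainbow $sK_r$ uses at most one edge of the defining graph. In $\mathcal A_i$ it therefore needs $(r-i)s-1$ vertices of $X$. In $\mathcal B$, at least $s-1$ of its cliques need two vertices of $X$ each. In $\mathcal C$, a clique meeting $Y$ uses an edge of the defining graph, so at most two vertices of $Y$ are covered. In $\mathcal D$, no rainbow $K_r$ meets the $t$ special vertices. In the last two cases $t>n-rs$ vertices stay uncovered.
\end{proof}

For $\alpha\in[0,1/r]$, which will be the limit of $s/n$, put $\tau:=1-r\alpha$ and
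\[
A_i:=\frac{(\tau+i\alpha)^2}{i},\qquad B:=\frac1R-4\alpha^2,\qquad C:=2\tau-R\tau^2 .
\]
Let $D=D(\alpha)$ be the minimum of $A_1,\dots,A_R$, of $B$ if $\alpha\le\frac1{2R}$, and of $C$ if $\tau\le\frac1R$. Note that $A_R=(1-\alpha)^2/R$ and
\begin{equation}\label{e.AB}
A_{r-2}-B=\frac{(1-2R\alpha)^2}{R(R-1)} .
\end{equation}
In particular, $D$ is continuous. The best of our colourings has at least $\binom n2-(D+o(1))\frac{n^2}2$ colours.

\begin{lemma}\label{l.D}
Let $\alpha>0$.
\begin{enumerate}
\item[(a)] If $\tau\le1/R$ and $D=C$, then $r\tau<\alpha$.
\item[(b)] If $\alpha\le\frac1{2R}$, then $(1-\varepsilon)^2D\bigl(\frac{\alpha}{1-\varepsilon}\bigr)\ge D(\alpha)-2\varepsilon/R$ for all small $\varepsilon>0$.
\item[(c)] If $D=A_i$ with $i<R$, then either $\alpha+\tau/i<(r-i)\alpha$, or $i=r-2$ and $\alpha=\frac1{2R}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\rho=\tau/\alpha$, so that $\rho\le\frac r{r-2}$. The inequality $C\le A_1$ reads $(r-2)\rho^2-2R\rho+1\ge0$. This quadratic is negative at $\frac1r$ and at $\frac r{r-2}$, and hence between them.

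(b) Here $\tau\ge(r-2)\alpha$, so $A_i>A_{r-2}$ for $i<r-2$. By (a) and \eqref{e.AB}, we have $D\ge\min\{A_R,B\}$ in a neighbourhood of $\alpha$, with equality at $\alpha$. So the left-hand side is at least $\min\{(1-\varepsilon-\alpha)^2/R,\ (1-\varepsilon)^2/R-4\alpha^2\}$, which suffices.

(c) If $i=r-2$, then \eqref{e.AB} gives $\alpha\ge\frac1{2R}$, that is, $\tau/i\le\alpha$. If $i\le r-3$, then $A_i\le A_{i+1}$ gives $\tau/i\le\sqrt2\,\alpha$.
\end{proof}

\section{Overview of the proof}

Given a colouring $\chi$, choose one edge of each colour. These edges form a {\it representing graph} $G$. We mostly work with its complement $H$, for which $e(H)=\binom n2-|\chi|$. A {\it tile} is an independent set of size $r$. If $\chi$ has no rainbow $sK_r$, then $H$ has no $s$ disjoint tiles.

We use two classical results. The first is the Hajnal--Szemer\'edi theorem \cite{HS}: a graph on $pm$ vertices with maximum degree less than $m$ can be partitioned into $m$ independent sets of size $p$. The second is Tur\'an's theorem with the Erd\H os--Simonovits stability theorem \cite{Si}: an $n$-vertex graph without tiles has at least $(1/R-o(1))n^2/2$ edges, and in the case of asymptotic equality it differs in $o(n^2)$ pairs from $R$ disjoint cliques of almost equal sizes.

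One step uses an idea from the work of Kupavskii and Sokolov \cite{KS} on set families without $s$-matchings. It is to delete a member of the family and apply an approximate bound for the smaller parameters. In Section~\ref{s.stab} we do this with tiles and vertices to find the approximate structure of $H$. Another step resembles their use of the {\it deletion number}. Either a few vertices destroy all large matchings in one layer, and then this layer is small, or such matchings can avoid any small set and can be completed using the adjacent layer. In Section~\ref{s.proof} the two layers are the cliques of sizes $i+1$ and $i$ in $G-X$, and a similar dichotomy gives the exact answer. Almost perfect tilings need two further lemmas, proved in Section~\ref{s.unc}.

We also use the greedy choice of a clique by degrees \cite{Fa,BN}, the removal of vertices of atypical degree \cite{Si}, and the counting of colours that occur only at one vertex \cite{MN,Sc}.

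\section{Graphs without $s$ disjoint tiles}\label{s.stab}

The value of $q$ in the next theorem agrees with \cite{ABHP} for $r=3$ and with \cite{HHLZ} for $r=4$. We need the structure as well, and for all $r$.

\begin{theorem}\label{t.stab}
Consider a sequence of graphs $H$ without $s$ disjoint tiles, where $1\le s\le n/r$, $s/n\to\alpha$ and $2e(H)/n^2\to q\le D(\alpha)$. Then $q=D(\alpha)$. Along a subsequence, there are numbers $\mu,\sigma$ and a set $S$ of $o(n)$ vertices such that the vertices outside $S$ have degree at most $(\mu+o(1))n$, the tiles disjoint from $S$ have degree sum at most $(\sigma+o(1))n$, and one of the following holds.
\begin{enumerate}
\item[(A)] For some $i\le R$ we have $\mu=\alpha+\tau/i>\alpha$, and either $i=R$ or $\mu<(r-i)\alpha$. Here we put $\eta=0$.
\item[(B)] We have $\mu=1/R=2\alpha+\eta$ with $0\le\eta<\mu/2$. Here we put $i=r-2$.
\item[(C)] We have $r\tau<\alpha$ and $\sigma<\alpha$.
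\end{enumerate}
In cases (A) and (B), $\sigma=i\mu+(r-i)\eta$, and $H$ differs in $o(n^2)$ pairs from a model with $|V_l|/n\to\mu$, $|X|/n\to(r-i)\alpha$ and $|Y|/n\to\eta$. In case (A) we may take $Y=\emptyset$.
\end{theorem}

For a graph $G$ and a set $Y$ of $y$ vertices, let $\Psi(G,Y)$ be the number of edges that meet $Y$ minus the number of non-edges that avoid $Y$. The complement of $G$ has exactly $yn-\binom{y+1}2-\Psi(G,Y)$ edges.

\begin{lemma}\label{l.psi}
If no $K_r$ in $G$ meets $Y$, then $\Psi\le(r-2)\binom{y+1}2$, so the complement of $G$ has at least $\varphi(y)$ edges. If, in addition, every $r$-set with at least two vertices of $Y$ spans at least two non-edges, then $\Psi\le(r-3)\binom{y+1}2+2y$.
\end{lemma}
\begin{proof}
We use induction on $y$; for $y=0$ we have $\Psi\le0$. Take $v\in Y$, and let $Q$ be a maximal clique with $Q\cap Y=\{v\}$. Then $|Q|\le r-1$. We delete $Q$ and estimate the contribution to $\Psi$ of the pairs that meet it. The pairs inside $Q$ contribute at most $r-2$. A vertex outside $Y\cup Q$ has a non-neighbour in $Q$, so it contributes at most $0$. A vertex of $Y\setminus\{v\}$ has at most $r-2$ neighbours in $Q$. The total is at most $(r-2)y$.

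Under the additional assumption, no vertex of $Y\setminus\{v\}$ has $r-2$ neighbours in $Q$ if $|Q|=r-1$, and at most one does if $|Q|=r-2$. The total is then at most $(r-3)y+2$.
\end{proof}

\begin{lemma}\label{l.ext}
Let $H$ be an $n$-vertex graph with maximum degree $\Delta$ and at least one tile. Suppose that all tiles have degree sum at most $\Sigma$, and that $m$ vertices lie in no tile. If $\Delta+\Sigma+r<n+m$, then every independent set of size less than $r$ lies in a tile.
\end{lemma}
\begin{proof}
Suppose that $I$ lies in a tile, $|I|<r$, and $I\cup\{v\}$ is independent. Choose a tile $K\supset I$ with as few neighbours of $v$ as possible, and suppose that $u\in K$ is such a neighbour. A vertex that lies in no tile has at least two neighbours in $K$. So the closed neighbourhoods of $v$ and of the vertices of $K\setminus\{u\}$ cover at most $\Delta+\Sigma-m+r<n$ vertices. Replacing $u$ by an uncovered vertex contradicts the choice of $K$. Thus $v$ has no neighbour in $K$, and $I\cup\{v\}$ lies in a tile. Now use induction on $|I|$.
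\end{proof}

\begin{lemma}\label{l.num}
Let $\alpha,\tau>0$, $d_1\ge\dots\ge d_r\ge0$, $d_1\ge(1-\alpha)/R$ and
\[
\tau d_1+\alpha\sum_{l\le r}d_l\ \le\ q\ \le\ d_r+\sum_{l<r}d_l(d_l-d_r).
\]
Then $q\ge\min_iA_i$. If equality holds, then for some $i\le R$ we have $q=A_i$, $d_1=\dots=d_i=\alpha+\tau/i$ and $d_{i+1}=\dots=d_r=0$.
\end{lemma}
\begin{proof}
Put $\delta=d_r$ and $w=d_1-\delta$. If $w=0$, then $q\ge(1-\alpha)/R>A_R$. Otherwise put
\[
x=\frac1w\sum_{l<r}(d_l-\delta)\in[1,R],\qquad P=\tau+\alpha x,\qquad \psi=\lfloor x\rfloor+(x-\lfloor x\rfloor)^2 .
\]
By convexity, $\sum(d_l-\delta)^2\le w^2\psi$. So the assumption gives
\[
\delta+wP\le q\le\delta+\delta wx+w^2\psi,
\]
whence $w\ge(P-\delta x)/\psi$. Note that $P/x\ge(1-\alpha)/R>A_R$. Put $\theta=\delta x/P$. If $\theta\ge1$, then $q\ge P/x>A_R$. If $\theta<1$, then
\[
q\ge\theta\,\frac Px+(1-\theta)\frac{P^2}{\psi}.
\]
For $x=i$ we have $P^2/\psi=A_i$. On $[i,i+1]$ the function $P$ is linear and $\sqrt\psi$ is strictly convex, so $P^2/\psi>\min\{A_i,A_{i+1}\}$ in the interior. This proves the inequality. Equality forces $\delta=0$, $x=i$, $w=P/i$, and $d_l\in\{0,w\}$ for all $l$.
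\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.stab}]
The limits $(\alpha,q)$ of all sequences of graphs without $s$ disjoint tiles form a compact set. Let $\xi$ be the maximum of $D(\alpha)-q$ on this set. Taking $s=1$ shows that $\xi\ge0$. It suffices to consider a sequence with $q=D(\alpha)-\xi$, and to show that $q\ge D(\alpha)$ and that the stated structure is present.

If $\alpha=0$, we can destroy all tiles by deleting $o(n)$ vertices. The Tur\'an and stability theorems then give $q=1/R=D$ and (A) with $i=R$. So let $\alpha>0$.

Let $\mu_n(\varepsilon)n$ be the $\lceil\varepsilon n\rceil$-th largest degree. Let $\sigma_n(\varepsilon)n$ be the largest $x$ such that there are $\lceil\varepsilon n\rceil$ disjoint tiles, each of degree sum at least $x$; put $x=0$ if there are not that many disjoint tiles. Let $\mu$ and $\sigma$ be the limits of these quantities as first $n\to\infty$ and then $\varepsilon\to0$. Take $\varepsilon_n\to0$ slowly. Let $S$ consist of the vertices of degree above $\mu_n(\varepsilon_n)n$ and of a maximal family of disjoint tiles of degree sum above $\sigma_n(\varepsilon_n)n$. This set has the required properties. Put $H'=H-S$.

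\medskip\noindent{\bf Case 1: $\sigma<\alpha$.}
The vertices that lie in tiles of $H'$ have degree less than $s$. By the Hajnal--Szemer\'edi theorem, there are fewer than $rs$ of them. So $(\tau-o(1))n$ vertices lie in no tile of $H'$. If $\tau\ge1/R$, then Lemma~\ref{l.psi} with $y=(1/R-o(1))n$ gives $q\ge1/R>D$, which is impossible. Otherwise it gives $q\ge C\ge D$, and (C) follows from Lemma~\ref{l.D}(a).

\medskip
From now on $\sigma\ge\alpha$. We claim that
\begin{equation}\label{e.euler}
\tau\mu+\alpha\sigma\le q,\qquad\text{and}\qquad \mu\le1/R\ \text{ if }\ \alpha\le\tfrac1{2R}.
\end{equation}
Fix a small $\gamma>0$ and a much smaller $\varepsilon$. Delete $\lfloor\varepsilon\alpha n\rfloor$ disjoint tiles of degree sum at least $(\sigma-\gamma)n$, and $\lfloor\varepsilon\tau n\rfloor$ further vertices of degree at least $(\mu-\gamma)n$. Lower $s$ by the number of deleted tiles. The new sequence has $(1-\varepsilon+o(1))n$ vertices and the same $\alpha$. By the choice of $\xi$,
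\[
(1-\varepsilon)^2q\le q-2\varepsilon(\tau\mu+\alpha\sigma-\gamma)+O(\varepsilon^2).
\]
This gives the first inequality. For the second, delete only $\lfloor\varepsilon n\rfloor$ vertices of degree at least $(\mu-\gamma)n$. By Lemma~\ref{l.D}(b),
\[
q-2\varepsilon/R\le(1-\varepsilon)^2\bigl(D(\tfrac\alpha{1-\varepsilon})-\xi\bigr)\le q-2\varepsilon(\mu-\gamma)+O(\varepsilon^2).
\]
This proves \eqref{e.euler}. In particular $\tau>0$, since $D(1/r)=0$.

Choose $v_1,v_2,\dots$ greedily in $H'$, where $v_l$ has maximum degree among the vertices outside $N[v_1]\cup\dots\cup N[v_{l-1}]$. Let $d_l=\lim d(v_l)/n$.

\medskip\noindent{\bf Case 2: the procedure yields $r$ vertices.}
Then $d_1\le\mu$ and $\sum d_l\le\sigma$. Let $W_l$ be the set of vertices of $N[v_l]$ that lie in no earlier $N[v_{l'}]$. It has at most $(d_l+o(1))n$ vertices, each of degree at most $d(v_l)$. The vertices outside $W_1\cup\dots\cup W_R$ have degree at most $d(v_r)$. With \eqref{e.euler}, this gives the displayed assumption of Lemma~\ref{l.num}.

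To bound $d_1$, put $n'=|V(H')|$ and $p=\Delta(H')+1$. If $rp\le n'$, the Hajnal--Szemer\'edi theorem gives $\lfloor n'/r\rfloor\ge s$ disjoint tiles, which is impossible. Otherwise add $rp-n'$ isolated vertices and apply the theorem. This gives at least $n'-Rp$ disjoint tiles of $H'$. So $n'-Rp<s$, and $d_1\ge(1-\alpha)/R$.

Since $q\le D$, Lemma~\ref{l.num} gives $q=D=A_i$ for some $i$. Then \eqref{e.euler} gives $\mu=d_1=\alpha+\tau/i$ and $\sigma=i\mu$. As $q=i\mu^2$, each $W_l$ with $l\le i$ has $(\mu+o(1))n$ vertices, almost all of degree $(\mu+o(1))n$. Moreover, almost all of them lie in no $N[v_{l'}]$ with $l'\ne l$. Two such vertices of $W_l$ must be adjacent. Otherwise they form, with the $v_{l'}$ for $l'\le R$, $l'\neq l$, a tile of degree sum $((i+1)\mu+o(1))n$. So $H$ is close to $i$ disjoint cliques. By Lemma~\ref{l.D}(c), we have (A), or (B) with $\eta=0$.

\medskip\noindent{\bf Case 3: the procedure stops after at most $R$ steps.}
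Then $R\mu\ge1$. By Lemma~\ref{l.ext}, $\mu+\sigma\ge1$. This inequality is strict if $\mu>\sigma$, because then $\Omega(n)$ vertices lie in no tile of $H'$.

Suppose that $\alpha>\frac1{2R}$. If $\tau>\alpha$, then \eqref{e.euler} gives
\[
q\ge\alpha(\mu+\sigma)+(\tau-\alpha)\mu\ge(1-2\alpha)/R>A_{r-2}.
\]
If $\tau\le\alpha$, it gives
\[
q\ge\tau(\mu+\sigma)+(\alpha-\tau)\sigma\ge\tau^2+R\tau\alpha+\alpha^2\ge A_1 .
\]
Equality throughout would need $r=3$, hence $\tau<\alpha$, and then $\sigma=\alpha$ and $\mu=1-\alpha>\sigma$. We have excluded this. So $q>D$ in both cases, a contradiction.

Thus $\alpha\le\frac1{2R}$ and $\mu=1/R$. The procedure makes exactly $R$ steps, and the sets $N[v_l]$ have $(\mu+o(1))n$ vertices each and overlap in $o(n)$ vertices. Let $U_l$ consist of the neighbours of $v_l$ that lie in no other $N[v_{l'}]$. Put $\lambda=r\mu-\sigma$ and $z(v)=\mu-d(v)/n$. Then $-o(1)\le z\le\mu$ on $H'$, and the average of $z$ tends to $\mu-q$. By \eqref{e.euler} and $q\le\min\{B,A_R\}$,
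\begin{equation}\label{e.lambda}
\lambda\alpha\ge\mu-q\ge\max\{4\alpha^2,\ \mu(2\alpha-\alpha^2)\}.
\end{equation}
So $\lambda\ge4\alpha$ and $\lambda\ge7\mu/4$.

Let $J$ be the graph of the non-edges of $H$ inside the sets $U_l$, and let $X$ be its set of non-isolated vertices. A vertex $v\in U_l$ has $J$-degree at least $(z(v)-o(1))n$, so $X\ne\emptyset$. An edge $uv$ of $J$ in $U_l$ forms a tile with the $v_{l'}$, $l'\ne l$. Hence $z(u)+z(v)\ge\lambda-o(1)$. Therefore $m:=\lim\min_Xz$ is at least $\lambda-\mu>\lambda/6$.

Put $m'=\max\{m,\lambda-m\}$. A vertex attaining the minimum has at least $(m-o(1))n$ neighbours in $J$, each with $z\ge m'-o(1)$. Any one of them shows that $|X|\ge(m'-o(1))n$. Hence
\[
\mu-q\ge mm'+(m'-m)m .
\]
The right-hand side equals $m^2$ if $m\ge\lambda/2$, and $\lambda^2/4+3(m-\lambda/6)(\lambda/2-m)$ otherwise. On the other hand, $\mu-q\le\lambda\alpha\le\lambda^2/4$. It follows that $\lambda=4\alpha$, $m=2\alpha$, $q=B$ and $|X|=(2\alpha+o(1))n$.

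Every non-trivial component of $J$ has at least $(2\alpha-o(1))n$ vertices. So $X$ lies in one set $U_l$, say $U_R$. Then $H$ contains the model of $U_1,\dots,U_{r-2},X,U_R\setminus X$, and by counting it has only $o(n^2)$ other edges. With $\eta=\mu-2\alpha$ we have $\sigma=(r-2)\mu+2\eta$, and $\eta\le\mu/8$ because $\lambda\ge7\mu/4$. This is (B).
\end{proof}

\section{Colours at the uncovered vertices}\label{s.unc}

For a non-edge $g$ of a representing graph, let $f(g)$ be the edge of that graph with the same colour as $g$.

\begin{lemma}\label{l.double}
Let $G$ be an induced subgraph of a representing graph, and let $Y$ be a set of $y$ vertices that meets no $K_r$ in $G$. Call an $r$-set {\rm double} if it is rainbow, contains at least two vertices of $Y$, and spans exactly one non-edge of $G$. If there are only $O(1)$ disjoint double sets, then $\Psi(G,Y)\le(r-3)y^2/2+o(y^2)$ as $y\to\infty$.
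\end{lemma}
\begin{proof}
For $x\notin Y$, let $d_Y(x)$ be its number of neighbours in $Y$. While some $x\notin Y$ has at least $d_Y(x)$ non-neighbours outside $Y$, delete it. This does not decrease $\Psi$. Now, for any $\theta$, a vertex of $Y$ has at most $(r-2)\theta$ neighbours $x\notin Y$ with $d_Y(x)\le\theta$. Otherwise we would greedily find a $K_{r-1}$ among them.

Fix a small $\delta>0$. Delete all $x\notin Y$ with $d_Y(x)\le\delta y$, and then the vertices of a maximal family of disjoint double sets. By the bound above with $\theta=\delta y$ and $\theta=y$, this lowers $\Psi$ by at most $r\delta y^2+O(y)$ and leaves at most $ry/\delta$ vertices. No double set remains.

Keep each vertex independently with probability $\pi=\delta^3$. For each kept non-edge $g$ such that $f(g)$ is also kept, remove the edge $f(g)$. Since $|g\cup f(g)|\ge3$, the expected number of removed edges is at most $\pi^3(ry/\delta)^2=\pi^2r^2\delta y^2$. Each removal lowers $\Psi$ by one. An $r$-set with at least two vertices of $Y$ and exactly one non-edge $g$ is not rainbow, so it contains $f(g)$. Hence the resulting graph satisfies both assumptions of Lemma~\ref{l.psi}. Taking expectations and dividing by $\pi^2$, we find that the original value of $\Psi$ is at most $(r-3)y^2/2+(r+r^2)\delta y^2+O_\delta(y)$.
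\end{proof}

\begin{lemma}\label{l.private}
Let the complete graph on $Y\cup Z$, where $|Y|=t\ge1$ and $|Z|=m$, be coloured so that no rainbow $K_r$ meets $Y$. Then at most $\binom m2+\Gamma(t)$ colours are used.
\end{lemma}
\begin{proof}
Take a counterexample with fewest vertices. A colour is {\it private} to $v$ if all its edges contain $v$. For each such colour choose one edge, and let $P(v)$ be the set of the other ends of these edges. Deleting $v$ destroys exactly $|P(v)|$ colours. So $|P(x)|\ge m$ for $x\in Z$; that is, $P(x)$ misses at most $t$ vertices, $x$ included. For $v\in Y$ we get $|P(v)|\ge r-1$ if $t=1$ or $r=3$, and $|P(v)|\ge(r-3)t+1$ otherwise.

We use the following observation.
\begin{quote}
$(*)$ If $v_1,\dots,v_r$ are distinct and $v_{l'}\in P(v_l)$ whenever $l\le r-2$ and $l<l'$, then they span a rainbow $K_r$.
\end{quote}
Indeed, take two edges of the same colour, and let $v_l$ be the first of their ends. The colour is private to $v_l$, so both edges join $v_l$ to $P(v_l)$, which is impossible. If $t=1$ or $r=3$, then $(*)$ applies at once with $v_1\in Y$. So let $t\ge2$ and $r\ge4$.

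Fix $v\in Y$. Choose $x_1,\dots,x_{r-4}\in Z$ in turn, each in $P(v)$ and in all the earlier sets $P(x_l)$. Let $W=P(v)\cap\bigcap_lP(x_l)$. Each of these intersections has at least $t+1$ vertices, and hence at least two in $Z$. By $(*)$, every $u\in W\cap Z$ has $|W\cap P(u)|\le1$, however $P(u)$ is chosen. This forces equality in all our estimates. Thus $|P(v)|=(r-3)t+1$ and $|W\cap P(u)|=1$. Also, each of the sets $P(x_l)$ and $P(u)$, $u\in W\cap Z$, contains every vertex outside $P(v)$.

Let $O$ be the set of vertices outside $P(v)\cup\{v\}$. If $O=\emptyset$, then $P(v')$ contains all other vertices for every $v'\in Y$. We start with two vertices of $Y$ and choose $r-4$ more greedily. At least $t\ge2$ candidates remain, and $(*)$ applies. So $O\ne\emptyset$.

Fix $u\in W\cap Z$, and let $W\cap P(u)=\{w\}$. For $u'\in W\setminus\{u\}$ and $z\in O$, the set $\{x_1,\dots,x_{r-4},v,u,u',z\}$ is not rainbow. By the argument for $(*)$, a colour is repeated inside $\{v,u,u',z\}$.

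First let $u'\in Z$. The colours of $vu$ and $vu'$ are private to both ends, so they occur only once. The colour of $uz$ is private to $u$. It differs from that of $uu'$, since otherwise we could replace $z$ by $u'$ in $P(u)$. The same holds for $u'z$. Therefore $vz$ and $uu'$ have the same colour $a$, for every $z\in O$. This colour is private to no vertex, so $u'\ne w$. As $u'\in W\cap Z$ was arbitrary, $w\in Y$.

Now consider $\{v,u,w,z\}$. The edges $uv,uw,uz$ have distinct colours private to $u$, and $vw$ has a colour private to $v$. So $wz$ has the colour $a$ of $vz$, for every $z\in O$. The at least $(r-3)t+1$ private colours of $w$ thus occur on edges to $(P(v)\cup\{v\})\setminus\{w\}$, and this set must equal $P(w)$. Then $(*)$ applies to $w,v,x_1,\dots,x_{r-4},u,u'$, where $u'\in W\cap Z$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

The lower bound is Lemma~\ref{l.constr}. Suppose that for infinitely many $n$ there is a colouring with no rainbow $sK_r$ and more colours than each of ours. Let $G$ be a representing graph and $H$ its complement. Neither $H$ nor any of the graphs $H+f(g)-g$, $g\in E(H)$, has $s$ disjoint tiles. Theorem~\ref{t.stab} applies to $H$.

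\subsection*{Cases (A) and (B)}

Put $j=r-i$. A vertex is {\it typical} for a partition if its neighbourhoods in the graph and in the model differ in $o(n)$ vertices, uniformly. All but $o(n)$ vertices of $H$ are typical. A {\it spare pair} is an edge of the model that is missing from the graph. The {\it saving} of a tile $T$ is $j-|T\cap X|$.

\begin{lemma}\label{l.tile}
Suppose that a graph has a partition with the sizes given in Theorem~\ref{t.stab}, for which all vertices are typical. Put $c=js-|X|$.
\begin{enumerate}
\item[(a)] Any $o(n)$ disjoint spare pairs extend to disjoint tiles with positive savings, avoiding any $o(n)$ other vertices. A spare pair inside $Y$ extends with saving $2$. So does a spare pair inside $V_1$, together with a vertex of $Y$ adjacent to neither of its ends.
\item[(b)] If some $o(n)$ disjoint tiles have total saving at least $c$, then there are $s$ disjoint tiles.
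\end{enumerate}
\end{lemma}
\begin{proof}
(a) Add greedily one vertex from each $V_l$ not yet met, and then vertices of $X$ until the size is $r$. Vertices of $X$ are needed only if $j\ge2$, and then $\alpha>0$.

(b) Let there be $m<s$ such tiles. At least $j(s-m)$ vertices of $X$ remain. We find $s-m$ disjoint independent $j$-sets among them, using the Hajnal--Szemer\'edi theorem if $j\ge2$. Since $\mu>\alpha$, we can extend these greedily by one vertex from each $V_l$.
\end{proof}

\begin{lemma}\label{l.free}
Outside any set of $o(n)$ vertices there is an edge $g$ of $H$ inside $V_1$, with typical ends, such that $f(g)\cap g=\emptyset$.
\end{lemma}
\begin{proof}
Otherwise $V_1$ contains $\Omega(n)$ disjoint edges $g$ of $H$, each meeting $f(g)$. A colour occurs on at most two of them, so $\Omega(n)$ of them have distinct colours. Replace $f(g)$ by $g$ in $G$ for all of these. The complement of the new representing graph still has only $o(n)$ atypical vertices, and it has $\Omega(n)$ disjoint spare pairs. Lemma~\ref{l.tile}, applied to its typical vertices, gives a rainbow $sK_r$.
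\end{proof}

Suppose that we are in case (B) and that some vertex $y$ has a neighbourhood differing from $X\cup Y$ in $o(n)$ vertices. This holds whenever $\eta>0$. Then we put $k=2$ and $h=b$. In all other cases we put $k=1$ and $h=a_i$. By assumption, $e(H)\le h(n,s)-2$. For parameters within $o(n)$ of $(n,s)$,
\begin{equation}\label{e.incr}
\begin{aligned}
h(n,s)-h(n-1,s)&\le(\mu+o(1))n,\\
h(n,s)-h(n-r,s-1)&\le(\sigma+o(1))n .
\end{aligned}
\end{equation}
Indeed, an optimal model for the smaller parameters has the asymptotic part sizes given in Theorem~\ref{t.stab}. We add to it one vertex in $V_1$, or one vertex in each $V_l$ and $j$ vertices in $X$.

Take $g$ from Lemma~\ref{l.free}, with ends non-adjacent to $y$ if $k=2$. Let $Z$ consist of the ends of $g$, and of $y$ if $k=2$. Starting from $H+f(g)$, we repeatedly delete a vertex outside $Z$ of degree above $(\mu+\varepsilon_n)n$, or a tile disjoint from $Z$ of degree sum above $(\sigma+\varepsilon_n)n$. Here $\varepsilon_n\to0$ slowly, and deleting a tile lowers $s$ by one. Each deleted set meets $S$, so there are $o(n)$ steps.

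If at the start some such vertex or tile exceeds $\mu n$ or $\sigma n$, respectively, by $\Omega(n)$, we delete it first. If not, we choose $\varepsilon_n$ so that nothing is deleted. Let $H^-$ be the final graph, with parameters $n',s'$. Then $H^--g$ has no $s'$ disjoint tiles. By \eqref{e.incr},
\begin{equation}\label{e.gain}
e(H^-)<h(n',s'),\quad\text{and}\quad e(H^-)\le h(n',s')-\Omega(n)\ \text{ if anything was deleted.}
\end{equation}

Next we show that every vertex $v\notin Z$ of $H^-$ can be placed in a part where it is typical. Say that $v$ {\it sees} a part if it has $\Omega(n)$ non-neighbours there. If $v$ does not see some $V_l$, then by the degree bound it is typical in $V_l$. So suppose that $v$ sees every $V_l$.

If $v$ saw $Y$, it would form a tile with typical vertices of $V_1,\dots,V_i,Y$. This tile would have degree sum at least $((i+1)\mu-o(1))n$, while $(i+1)\mu>\sigma$. So $v$ is adjacent to all but $o(n)$ vertices of $Y$. If $j=1$ or $v$ sees $X$, then $v$ forms a tile with one typical vertex of each $V_l$ and $j-1$ typical vertices of $X$. This gives $d(v)\le(\eta+o(1))n$, so $v$ is typical in $X$. Otherwise $j\ge2$ and $v$ is adjacent to almost all of $X\cup Y$. The degree bound excludes this in case (A), and makes $v$ typical in $Y$ in case (B).

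After moving $o(n)$ vertices, we thus have a partition for which all vertices of $H^-$ are typical, with $g\subset V_1$. If $k=1$ then $Y=\emptyset$, and if $k=2$ then $y\in Y$. Put $c=js'-|X|=o(n)$. Let $J$ be the graph of spare pairs of $H^-$. Its {\it deletion number} $\del(J)$ is the least number of vertices whose removal leaves $J$ without edges.

In $H^--g$, the pair $g$ extends to a tile of saving $k$. So $c':=c-k-1\ge0$ by Lemma~\ref{l.tile}. If $\del(J)>2c'+3$, then $J$ has a matching of size $c'+1$ that avoids $Z$. Together with $g$ it gives total saving at least $c$, which is impossible. Hence $\del(J)\le2c'+3$, and so $e(J)=o((c'+1)n)$.

Moving $c'$ vertices from $V_1$ to $X$ turns the model into one with at least $h(n',s')$ edges. Each move lowers the number of edges by $(\mu-\eta+o(1))n$. Therefore
\[
e(H^-)\ge h(n',s')+c'(\mu-\eta-o(1))n-o((c'+1)n).
\]
By \eqref{e.gain}, $c'=0$ and nothing was deleted. So all vertices of $H$ are typical, $c=k+1$, and $H$ has $o(n)$ spare pairs. It has at least two, because the model has at least $h(n,s)\ge e(H)+2$ edges.

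If $|Y|=1$, then moving $y$ to $X$ shows that the model has at least $a_{r-2}(n,s)+2s-3$ edges. Then $e(H)>a_{r-2}(n,s)$, a contradiction. So either $Y=\emptyset$ and $c=2$, or $c=3$ and we can fix two vertices $y_1,y_2\in Y$.

Use Lemma~\ref{l.free} to choose a new edge $g$ that is disjoint from all spare pairs and, if $c=3$, has ends adjacent to neither $y_1$ nor $y_2$. Take a spare pair $g'\ne f(g)$. In $H+f(g)-g$, the pairs $g$ and $g'$ extend to disjoint tiles with positive savings. If $c=3$, one of the savings can be made $2$: either $g'=\{y_1,y_2\}$, or one of $y_1,y_2$ lies outside $g'$ and can be added to $g$. The total saving is at least $c$, and Lemma~\ref{l.tile} gives a rainbow $sK_r$, a contradiction.

\subsection*{Case (C)}

Here $\mathcal C$ and $\mathcal D$ exist, and $e(H)\le\varphi(t+2)-2$. Fix $\kappa$ with $\max\{\sigma,r\tau\}<\kappa<\alpha$, and put $\gamma=(\kappa-r\tau)/2$. Let $L$ be the set of vertices of degree above $\kappa n$ in $H$.

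Let $H^*$ be $H$ or $H$ with one added edge. Take a maximal family $\mathcal T$ of disjoint tiles of $H^*$ that meet $L$. These tiles meet $S$, so $p:=|\mathcal T|=o(n)$. Let $Y$ be the set of vertices of $L$ not covered by $\mathcal T$. By the Hajnal--Szemer\'edi theorem, fewer than $r(s-p)$ vertices lie outside $L$ and $\mathcal T$. Hence $|Y|\ge t$.

Let $G^*$ be the complement of $H^*$ with the vertices of $\mathcal T$ removed. No $K_r$ in $G^*$ meets $Y$, and at least $p\kappa n-(rp)^2$ edges of $H^*$ meet $\mathcal T$. So for every $Y_0\subset Y$ of size $y\le t+2$,
\begin{equation}\label{e.C}
e(H^*)\ge yn-\binom{y+1}2-\Psi(G^*,Y_0)+p\gamma n\ge\varphi(y)+p\gamma n .
\end{equation}
Since $e(H^*)<\varphi(t+2)\le\varphi(t)+2n$, we conclude that $|Y|\le t+1$ and $p=O(1)$. This holds for every choice of $H^*$ and $\mathcal T$.

Now take $H^*=H$, and suppose that $G^*$ has unboundedly many disjoint double sets. For a double set $T$, let $g_T$ be the edge of $H$ inside it. The tiles of $\mathcal T$ contain only $O(1)$ pairs. So either some $f(g_T)$ lies in none of these tiles, or unboundedly many of the disjoint sets $T$ share the same $f(g_T)$. In both cases we can choose $T$, and a maximal family $\mathcal T'$ for $H+f(g_T)$, so that they are disjoint. In the first case $\mathcal T'=\mathcal T$ works; in the second, any $\mathcal T'$ has $O(1)$ members and misses some $T$.

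The set $T$ is a tile of $H+f(g_T)-g_T$, and at most $t-1$ vertices of $L$ lie outside $T$ and $\mathcal T'$. So at least $r(s-1-|\mathcal T'|)$ vertices lie outside $L$, $T$ and $\mathcal T'$. The Hajnal--Szemer\'edi theorem completes a rainbow $sK_r$, a contradiction.

Thus there are only $O(1)$ disjoint double sets. Put $y=|Y|\in\{t,t+1\}$. Lemma~\ref{l.double} and \eqref{e.C} give
\[
e(H)\ge\varphi(y)+y^2/2+p\gamma n-o(y^2)-O(1).
\]
Comparing with $e(H)<\varphi(t+2)$, we get $t=O(\sqrt n)$, so the error terms are $o(n)$. Also $e(H)<\binom n2-|\mathcal D|=\varphi(t)+t^2/2+O(t)$. Since $\varphi(t+1)-\varphi(t)=n-o(n)$, it follows that $p=0$ and $|L|=y=t$.

Suppose that a rainbow $K_r$ meets $L$. Remove its vertices, and add to $H$ the $\binom r2$ edges of $G$ that represent its colours. At least $r(s-1)$ vertices outside $L$ remain, so the Hajnal--Szemer\'edi theorem again completes a rainbow $sK_r$. Hence no rainbow $K_r$ meets $L$. By Lemma~\ref{l.private}, the colouring has at most $\binom{n-t}2+\Gamma(t)=|\mathcal D|$ colours. This contradiction proves Theorem~\ref{t.main}. \qed

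\end{document}
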